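\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{\mathcal S}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\UU}{{\mathcal U}}

\title{The Benjamin--Lighthill conjecture for stratified water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the flow force of a two-dimensional unidirectional steady wave is never smaller than that of the supercritical stream with the same Bernoulli constant. This holds for any stable stratification, continuous or layered, any vorticity and any surface tension, with no assumption of periodicity, symmetry or smallness. Without surface tension the only waves giving equality are solitary waves of elevation. The second inequality conjectured by Benjamin and Lighthill, which is true for constant density, is shown to fail for two irrotational layers. We also prove that a strictly stable stratification admits no gravity waves with a large Bernoulli constant.
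\end{abstract}

\maketitle

\section{Introduction}

We study steady two-dimensional waves on an inviscid, incompressible fluid of variable density $\rho$ above a flat bottom. In a frame travelling with the wave speed $c$, the fluid fills the region $0<y<\eta(x)$, where the velocity $(u,v)$ and the pressure $P$ satisfy
\begin{subequations}\label{euler}
\begin{align}
\rho\big((u-c)u_x+vu_y\big)&=-P_x,\label{euler:u}\\
\rho\big((u-c)v_x+vv_y\big)&=-P_y-g\rho,\label{euler:v}\\
u_x+v_y=0,\qquad (u-c)\rho_x+v\rho_y&=0.
\end{align}
\end{subequations}
The fluid may consist of finitely many layers. The bottom, the interfaces and the surface are streamlines, and $P$ is continuous across the interfaces. The atmospheric pressure is zero, and the free surface carries a surface tension $\tau\ge0$. All flows in this paper are unidirectional:
\begin{equation}\label{uni}
\inf(u-c)>0 .
\end{equation}

The pseudo stream function $\psi$ is the continuous function that vanishes on the bottom and satisfies $\psi_y=\sqrt\rho\,(u-c)$, $\psi_x=-\sqrt\rho\,v$. We choose units in which $g=1$ and $\psi=1$ on the surface. Both the density and the total head are constant along streamlines. By \eqref{uni} we can therefore write $\rho=\rho(\psi)$ and
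\begin{equation}\label{bernoulli}
P=r+B(\psi)-\rho(\psi)y-\tfrac12|\nabla\psi|^2,\qquad B(1)=0 .
\end{equation}
The number $r$ is the Bernoulli constant. With $P$ given by \eqref{bernoulli}, the problem takes the form
\begin{subequations}\label{stream}
\begin{alignat}{2}
&\Delta\psi=B'(\psi)-\rho'(\psi)y&\qquad&\text{in each layer},\label{stream:main}\\
&P\text{ is continuous}&&\text{across the interfaces},\\
&\psi=1,\quad P=-\tau\big(\eta'/\sqrt{1+\eta'^2}\big)'&&\text{on }y=\eta,\\
&\psi=0&&\text{on }y=0 .
\end{alignat}
\end{subequations}
For $\rho=1$ this describes waves with the vorticity function $\omega=-B'$.

The functions $\rho$ and $B$ are given. The layers correspond to intervals $I_j=[p_{j-1},p_j]$ of values of $\psi$, where $0=p_0<\dots<p_N=1$. We fix $\gamma\in(0,1)$ and assume that $\rho$ and $B$ are of class $C^{1,\gamma}$ on each $I_j$, with jumps allowed at $p_1,\dots,p_{N-1}$. The stratification is stable, which means that $\rho$ is positive and nonincreasing. By a \emph{solution} we mean one that satisfies \eqref{uni}, whose surface and interfaces have finite $C^{2,\gamma}(\R)$ norms, and for which $\psi$ has a finite $C^{2,\gamma}$ norm in each layer. Nothing else is assumed about the behaviour at infinity.

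It follows from \eqref{euler:u} and the boundary conditions that the flow force
\begin{equation}\label{ff}
\FF=\int_0^\eta\big(P+\rho(u-c)^2\big)\,dy+\tau\Big(1-\frac1{\sqrt{1+\eta'^2}}\Big)
\end{equation}
does not depend on $x$. Our subject is the question, going back to Benjamin and Lighthill \cite{BL}, of which pairs $(r,\FF)$ can belong to a steady wave.

\subsection{Stream solutions}
Solutions independent of $x$ are called stream solutions. We describe them by the height $H(p)$ of the streamline $\psi=p$. Let $\mu$ be the nonnegative measure on $[0,1]$ given by
\[
\mu=-d\rho+\rho(1)\delta_1 .
\]
It has an atom at the surface and at every jump of the density, and its total mass is $\rho(0)$. The Froude number $F>0$ of a stream solution is defined by
\begin{equation}\label{froude}
F^2=\min\Big\{\int_0^1\frac{\varphi_p^2}{H_p^3}\,dp:\ \varphi\in H^1(0,1),\ \varphi(0)=0,\ \int\varphi^2\,d\mu=1\Big\}.
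\end{equation}
For $\rho=1$ this is the usual formula $F^{-2}=\int(u-c)^{-2}dy$. A stream is supercritical if $F>1$ and subcritical if $F<1$.

Let $R_c$ be the infimum of those $r$ for which a stream solution exists. We will see in Section \ref{s:aux} that, whenever there are stream solutions with a given $r$, one of them lies below all the others. We denote it by $H_-$, its depth by $d_-(r)$ and its flow force by $\FF_-(r)$. For every $r>R_c$ this stream exists and is supercritical, while all other stream solutions are subcritical. In a stratified fluid there may be several of the latter.

\subsection{Formulations of main results}
For a homogeneous fluid there is at most one subcritical stream. If $\FF_+(r)$ is its flow force, then the Benjamin--Lighthill conjecture asserts that every steady wave satisfies
\begin{equation}\label{BLconj}
\FF_-(r)\le\FF\le\FF_+(r).
\end{equation}
Our main theorem establishes the first inequality for all solutions of \eqref{stream}.

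\begin{theorem}\label{thm:main}
Let $\rho$, $B$ and $\tau\ge0$ be as above. Every solution of \eqref{stream}, with Bernoulli constant $r$ and flow force $\FF$, has the following properties.
\begin{itemize}
\item[(i)] There is a stream solution with the same $r$. Moreover $r>R_c$, unless the given solution is itself a stream solution.
\item[(ii)] $\FF\ge\FF_-(r)$, and equality implies $\inf\eta=d_-(r)$.
\item[(iii)] Let $\tau=0$. Then $\FF=\FF_-(r)$ if and only if the solution is $H_-$ or a solitary wave of elevation on $H_-$. The latter means that the solution tends to $H_-$ as $x\to\pm\infty$ and that every streamline other than the bottom lies strictly above its limiting height.
\end{itemize}
\end{theorem}

The second inequality in \eqref{BLconj} does not survive stratification, whichever subcritical stream is used in it.

\begin{theorem}\label{thm:upper}
Let $\tau=0$. For suitable $r$ and suitable $\rho$, $B$, constant on each of two layers, subcritical streams exist and there is a Stokes wave whose flow force is strictly greater than that of every stream solution with the same $\rho$, $B$ and $r$.
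\end{theorem}

Here a Stokes wave is an even periodic wave with one crest and one trough per period. Our last result bounds $r$ from above.

\begin{theorem}\label{thm:large}
Let $\tau=0$ and $N=1$. Assume that at every $p\in[0,1]$ either $\rho'(p)<0$ or $B'(p)>0$. Then there is $R_*=R_*(\rho,B)$ such that for $r>R_*$ the only solution of \eqref{stream} is $H_-$.
\end{theorem}

For irrotational Stokes waves of constant density, the first inequality in \eqref{BLconj} is due to Keady and Norbury \cite{KN} and the second to Benjamin \cite{B95}. Waves with vorticity and $r$ close to $R_c$ were treated in \cite{KKL17}, and the bound $r>R_c$ was obtained in \cite{KKL15}. The closest earlier result is that of Lokharu \cite{L2}, who proved \eqref{BLconj}, with the cases of equality, for $\rho=1$, $\tau=0$ and arbitrary vorticity, whenever both streams exist. We know of no earlier result of this generality with stratification or with surface tension.

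For smooth stratification, Chen, Walsh and Wheeler \cite{CWW} constructed large supercritical solitary waves, so the bound in Theorem \ref{thm:main}(ii) is attained; see \cite{Sin} for two layers. They also excluded critical solitary waves and monotone bores, and proved that supercritical waves \emph{of elevation} are symmetric. A gravity wave that tends to a supercritical stream in one direction has $\FF=\FF_-(r)$. By Theorem \ref{thm:main}(iii) it is automatically a solitary wave of elevation. In particular, a supercritical stream cannot be joined to another stream or to a wave train, monotonically or otherwise.

Theorem \ref{thm:large} is motivated by \cite{L1}, where Stokes and solitary waves with $\rho=1$ and negative vorticity are excluded for $r$ above an explicit value. We do not compute $R_*$. On the other hand, the theorem covers all waves, and it shows that an arbitrarily weak strictly stable stratification has the same effect as negative vorticity.

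The proofs in \cite{L1,L2} apply the maximum principle to the flow force flux functions of \cite{KLW}. For a stratified fluid the linearized equation has a zeroth order term of the wrong sign, and we argue differently. We replace each streamline by its minimum over an expanding interval and show that the flow force of the resulting configuration decreases as the interval grows (Proposition \ref{p:mono}). This yields an analogue, integrated over a cross-section, of Modica's inequality \cite{Mod}. We do not treat flows with stagnation points, and for $\tau>0$ we do not fully describe the case of equality.

\section{Preliminaries}

\subsection{Reformulation of the problem}
Following Dubreil-Jacotin \cite{DJ}, we take $q=x$ and $p=\psi$ as independent variables and $y=h(q,p)$ as the unknown. The function $h$ is continuous on $\R\times[0,1]$ and has a finite $C^{2,\gamma}$ norm on each $\R\times I_j$. It satisfies $\inf h_p>0$, $h(q,0)=0$ and $h(q,1)=\eta(q)$. Relations \eqref{bernoulli} and \eqref{euler:v} become
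\begin{equation}\label{height}
P=r+B-\rho h-\frac{1+h_q^2}{2h_p^2},\qquad\Big(\frac{h_q}{h_p}\Big)_q+P_p+\rho h_p=0 .
\end{equation}
The function
\[
L(\xi)=\frac{1+\xi_1^2}{2\xi_2},\qquad \xi_2>0,
\]
has a positive definite Hessian, and
\[
\nabla L(\nabla h)=\Big(\frac{h_q}{h_p},\,-\frac{1+h_q^2}{2h_p^2}\Big).
\]
Thus in each layer $h$ solves the elliptic equation
\begin{equation}\label{elliptic}
\operatorname{div}\big(\nabla L(\nabla h)\big)+B'-\rho'h=0 .
\end{equation}

A \emph{test function} is a Lipschitz function $\phi$ with compact support in $\R\times[0,1]$ that vanishes for $p=0$. We put
\[
\WW(h;\phi)=\iint\big(\nabla L(\nabla h)\cdot\nabla\phi+(r+B)\phi_p\big)\,dp\,dq-\iint h\phi\,d\mu\,dq .
\]
Multiply the second equation in \eqref{height} by $\phi$ and integrate by parts. Since $P$ is continuous and $\int_0^1\rho f_p\,dp=\int f\,d\mu$ whenever $f(0)=0$, we get
\begin{equation}\label{weak}
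\WW(h;\phi)=\tau\int\frac{\eta'}{\sqrt{1+\eta'^2}}\,\phi_q(q,1)\,dq .
\end{equation}

A \emph{profile} is a Lipschitz function $G$ on $[0,1]$ with $G(0)=0$ and $\operatorname{ess\,inf}G_p>0$. For a profile we define
\[
E(G)=\int_0^1\Big(\frac1{2G_p}+(r+B)G_p\Big)dp-\frac12\int G^2\,d\mu .
\]
By the convexity of $1/G_p$, the functional $E$ is lower semicontinuous under uniform convergence of profiles whose slopes stay in a compact subset of $(0,\infty)$. The flow force \eqref{ff} can now be written as
\begin{equation}\label{ffh}
\FF=E\big(h(q,\cdot)\big)-\int_0^1\frac{h_q^2}{2h_p}\,dp+\tau\Big(1-\frac1{\sqrt{1+\eta'^2}}\Big).
\end{equation}
In particular, the flow force of a stream solution $H$ is $E(H)$.

Every sequence of translates $h(\cdot+q_n,\cdot)$ has a subsequence that converges in $C^2$ on compact subsets of each $\R\times I_j$. The limit is a solution with the same $r$ and $\FF$. We call it a \emph{limit of translates} of $h$.

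\subsection{The auxiliary operator $T$}\label{s:aux}
For a continuous function $G\ge0$ on $[0,1]$ we set
\[
A[G](p)=r+B(p)-\int_{(p,1]}G\,d\mu,\qquad (TG)(p)=\int_0^p\big(2A[G](t)\big)^{-1/2}dt .
\]
The profile $TG$ is defined when $\operatorname{ess\,inf}A[G]>0$. For a profile $G$ and a test function $\chi(q)\varphi(p)$, Fubini's theorem gives
\begin{equation}\label{weak1d}
\WW(G;\chi\varphi)=\int\chi\,dq\int_0^1\Big(A[G]-\frac1{2G_p^2}\Big)\varphi_p\,dp .
\end{equation}
Hence stream solutions are exactly the fixed points of $T$. The operator is monotone: if $0\le G_1\le G_2$ and $TG_2$ is defined, then so is $TG_1$, and $(TG_1)_p\le(TG_2)_p$. Let $\UU_r$ be the set of all continuous $G\ge0$ for which $TG$ is defined and $TG\le G$. The next lemma relies on the standard method of monotone iteration; see \cite{Am}.

\begin{lemma}\label{l:min}
If $\UU_r$ is not empty, then there is a stream solution $H_-$ such that $H_-\le G$ for all $G\in\UU_r$. If a profile $K$ satisfies $K\le G$ for some $G\in\UU_r$, then $E(K)\ge E(H_-)$, with equality only for $K=H_-$.
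\end{lemma}

\begin{proof}
For any $G\in\UU_r$ the iterates $T^n0$ increase, stay below $G$ and have slopes at most $(TG)_p$. They converge uniformly to a fixed point $H_-\le G$, which does not depend on $G$.

Let $H\ne H_-$ be another stream solution and put $w=H-H_-$. Since $H\in\UU_r$ we have $w\ge0$, and then $w_p\ge0$ by monotonicity. For $H^t=H_-+tw$ with $0<t<1$, convexity gives
\[
A[H^t]=\frac{1-t}{2(H_-)_p^2}+\frac t{2H_p^2}\ge\frac1{2(H^t_p)^2},
\]
with strict inequality where $w_p>0$. Therefore
\[
\frac d{dt}E(H^t)=\int_0^1\Big(A[H^t]-\frac1{2(H_p^t)^2}\Big)w_p\,dp>0,
\]
and so
\begin{equation}\label{streams}
E(H)>E(H_-).
\end{equation}

Next, for any profiles $K$ and $V$ we have
\[
E(V)=\int_0^1\Big(\frac1{2V_p}+A[K]V_p\Big)dp+\frac12\int K^2d\mu-\frac12\int(V-K)^2d\mu .
\]
If $TK$ is defined, then $V=TK$ is the unique minimizer of the first integral. Comparing it with $V=K$, we find
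\begin{equation}\label{descent}
E(TK)<E(K)\quad\text{unless }TK=K .
\end{equation}

Fix $G\in\UU_r$ and consider the set of profiles $V$ with $(T0)_p\le V_p\le(TG)_p$. It is compact in $C([0,1])$ and its elements lie below $G$. It contains $TK$ for every profile $K\le G$, and in particular it contains $H_-$. The functional $E$ attains its minimum on this set. The minimizer is a stream solution by \eqref{descent}, and it equals $H_-$ by \eqref{streams}. Thus $E(K)\ge E(TK)\ge E(H_-)$ for every profile $K\le G$. If equality holds throughout, then $K=H_-$ by \eqref{descent} and \eqref{streams}.
\end{proof}

The sets $\UU_r$ grow with $r$, are empty for $r\le0$ and contain the constant $1$ for large $r$. So $R_c$ is finite and $H_-$ exists for all $r>R_c$.

\begin{lemma}\label{l:froude}
Assume that $\UU_r$ is not empty. Every stream solution other than $H_-$ is subcritical. If $r>R_c$, then $H_-$ is supercritical. If $r=R_c$, then $H_-$ is the only solution of \eqref{stream}.
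\end{lemma}

\begin{proof}
Let $H$ be a stream solution and let $\varphi$ be a minimizer in \eqref{froude}. Comparing $\varphi$ with $\int_0^p|\varphi_p|$, we may assume that $\varphi_p\ge0$. The Euler--Lagrange equation reads
\begin{equation}\label{EL}
\varphi_p=F^2H_p^3\int_{(p,1]}\varphi\,d\mu .
\end{equation}
Since $\mu$ has an atom at $1$, the derivative $\varphi_p$ lies between two positive constants.

We first derive an identity of the kind used for critical solitary waves in \cite{Wh,CWW}. Let $h$ be any solution with the same $r$ and put $w=h-H$. By convexity,
\[
\mathcal R:=\frac{1+h_q^2}{2h_p^2}-\frac1{2H_p^2}+\frac{w_p}{H_p^3}\ge c_1|\nabla w|^2
\]
for some $c_1>0$. We subtract the identities \eqref{weak} for $h$ and $H$, with $\phi=\chi(q)\varphi(p)$, and use \eqref{EL}. This shows that the bounded function
\[
J(q)=\int_0^1\frac{h_q}{h_p}\,\varphi\,dp-\tau\varphi(1)\frac{\eta'}{\sqrt{1+\eta'^2}}
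\]
satisfies
\begin{equation}\label{J}
J'=(F^2-1)\int w\varphi\,d\mu-\int_0^1\mathcal R\,\varphi_p\,dp .
\end{equation}
If $F\ge1$, we take $h=H_-$. Then $J=0$ and $w\le0$, so \eqref{J} forces $H=H_-$. This proves the first claim.

From now on $H=H_-$. If $r>R_c$, let $G$ be a stream solution with a smaller Bernoulli constant. Then $G_p>(TG)_p$, so that $G\in\UU_r$ and $f=G-H\ge0$. By convexity $f_p>H_p^3\int_{(p,1]}f\,d\mu$. Hence
\[
F^2\int f\varphi\,d\mu=\int_0^1\frac{f_p\varphi_p}{H_p^3}\,dp>\int f\varphi\,d\mu\ge0,
\]
which gives $F>1$.

Finally, let $r=R_c$. By \eqref{EL},
\begin{equation}\label{Tlin}
\big(T(H+\epsilon\varphi)\big)_p=H_p+\epsilon F^{-2}\varphi_p+O(\epsilon^2)
\end{equation}
uniformly in $p$. If $F<1$, then $H-\epsilon\varphi\in\UU_r$ for small $\epsilon>0$, which contradicts the minimality of $H_-$. If $F>1$, then $H+\epsilon\varphi\in\UU_{r'}$ for a small $\epsilon>0$ and some $r'<r$, which contradicts the definition of $R_c$. So $F=1$. Now \eqref{J} shows that, for any solution $h$, the function $J$ is nonincreasing and $\nabla w\in L^2$. As $\nabla w$ is uniformly continuous in each layer, it tends to zero as $q\to\pm\infty$, and so does $J$. Thus $J\equiv0$ and $w\equiv0$.
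\end{proof}

Every wave provides an element of $\UU_r$, namely its horizontal mean. Let $\chi\ge0$ be smooth and compactly supported, with $\int\chi=1$. We write
\[
\langle f\rangle(p)=\lim\frac1n\int f(q,p)\chi(q/n)\,dq,
\]
where $n\to\infty$ along a sequence for which the averages of $h$, $h_p$ and $(1+h_q^2)/h_p^2$ converge uniformly on each $I_j$. Such a sequence exists by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{l:mean}
For every solution $h$ we have $\langle h\rangle\in\UU_r$ and
\begin{equation}\label{mean}
\Big\langle\frac{1+h_q^2}{2h_p^2}\Big\rangle=A[\langle h\rangle]\quad\text{a.e. on }[0,1].
\end{equation}
\end{lemma}

\begin{proof}
We take $\phi=n^{-1}\chi(q/n)\varphi(p)$ in \eqref{weak}. The terms containing $\phi_q$ are $O(1/n)$, and \eqref{mean} follows because $\varphi_p$ is arbitrary. Jensen's inequality then gives $A[\langle h\rangle]\ge1/(2\langle h\rangle_p^2)$. So $T\langle h\rangle$ is defined and $(T\langle h\rangle)_p\le\langle h\rangle_p$.
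\end{proof}

\subsection{Running minima and their flow force}
Let $I$ be an open interval, and let $k$ be a Lipschitz function on $I\times[0,1]$ with $k(q,0)=0$ and $\operatorname{ess\,inf}k_p>0$. We call $k$ a \emph{supersolution} on $I$ if $\WW(k;\phi)\ge0$ for all test functions $\phi\ge0$ supported in $I\times[0,1]$. When $\tau>0$, we require this only for those $\phi$ that also vanish for $p=1$. Subsolutions are defined by the opposite inequality. By \eqref{weak}, all translates and reflections $h(s\pm q,p)$ of a solution are both super- and subsolutions.

\begin{lemma}\label{l:env}
The infimum of any family of translates and reflections of a solution is a supersolution on $\R$. The supremum is a subsolution.
\end{lemma}

\begin{proof}
Let $k_1$, $k_2$ be supersolutions and put $\theta=\min\{1,(k_2-k_1)_+/\epsilon\}$. In the inequality
\[
\WW(k_1;\theta\phi)+\WW(k_2;(1-\theta)\phi)\ge0
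\]
the terms containing $\nabla\theta$ add up to
\[
\frac1\epsilon\iint_{\{0<k_2-k_1<\epsilon\}}\phi\,\big(\nabla L(\nabla k_1)-\nabla L(\nabla k_2)\big)\cdot(\nabla k_2-\nabla k_1)\,dp\,dq .
\]
This is nonpositive because $L$ is convex. Dropping it and letting $\epsilon\to0$, we obtain $\WW(\min\{k_1,k_2\};\phi)\ge0$. The claim for finite families follows.

In general, the infimum is the decreasing limit of minima $k_n$ over finite subfamilies, since it suffices to use a countable dense set of shifts. In each layer the functions $k_n-C(q^2+p^2)$ are concave, with $C$ depending only on $h$. Hence their gradients converge almost everywhere, and we can pass to the limit in $\WW(k_n;\phi)\ge0$ by dominated convergence. The proof for the supremum is the same.
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{p:mono}
Let $h$ be a solution and let $q_0\in\R$. If $\tau>0$, assume that $\eta(q_0)=\inf\eta$. For $q>0$ put
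\[
k(q,p)=\min_{|s|\le q}h(q_0+s,p),\qquad
\Sigma(q)=E\big(k(q,\cdot)\big)-\int_0^1\frac{k_q^2}{2k_p}\,dp .
\]
Then $\Sigma$ coincides almost everywhere with a nonincreasing function whose limit as $q\to0+$ is $\FF$. In particular, $\Sigma\le\FF$ almost everywhere.
\end{proposition}

\begin{proof}
The function $k$ is Lipschitz and nonincreasing in $q$, and $k_p\ge\inf h_p$. For $a>0$ and $a<q<2a$ we have
\[
k(q,p)=\min_{0\le t\le2a}\min\big\{h(q_0-t+q,p),\,h(q_0+t-q,p)\big\},
\]
because $q-t$ runs over a subinterval of $[-q,q]$ that contains $[0,q]$. By Lemma \ref{l:env}, $k$ is a supersolution on $(a,2a)$. A partition of unity shows that it is a supersolution on $(0,\infty)$.

Let $\chi\in C_c^\infty(0,\infty)$ be nonnegative. For small $\delta>0$ we put $k^\delta(q,p)=k(q-\delta,p)$ and $\phi=\chi\,(k^\delta-k)\ge0$. If $\tau>0$, then $k(q,1)=\inf\eta$ for all $q$, so $\phi$ vanishes for $p=1$. In either case $\WW(k;\phi)\ge0$. Let
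\[
\Lambda(q)=\int_0^1\big(L(\nabla k)+(r+B)k_p\big)dp-\frac12\int k^2d\mu=\Sigma(q)+\int_0^1\frac{k_q^2}{k_p}\,dp .
\]
We have
\begin{align*}
\nabla L(\nabla k)\cdot\nabla(k^\delta-k)&\le L(\nabla k^\delta)-L(\nabla k),\\
-k(k^\delta-k)&=-\tfrac12\big((k^\delta)^2-k^2\big)+\tfrac12(k^\delta-k)^2,
\end{align*}
and therefore
\[
0\le\iint\chi'\,\frac{k_q}{k_p}\,(k^\delta-k)\,dp\,dq+\int\chi(q)\big(\Lambda(q-\delta)-\Lambda(q)\big)dq+O(\delta^2).
\]
The second integral equals $\int(\chi(q+\delta)-\chi(q))\Lambda(q)\,dq$. Dividing by $\delta$ and letting $\delta\to0$, we arrive at $\int\chi'\,\Sigma\,dq\ge0$. This is the asserted monotonicity.

It remains to find the limit at zero. Let $(q,p)$ be a point inside a layer at which $k$ is differentiable, and choose $t\in[-1,1]$ with $k(q,p)=h(q_0+tq,p)$. With this $t$ fixed, the function $h(q_0+tq,p)$ touches $k$ from above at the given point. So
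\[
k_q=t\,h_q(q_0+tq,p),\qquad k_p=h_p(q_0+tq,p).
\]
If $|t|<1$, then the minimum is interior and $h_q(q_0+tq,p)=0$. In all cases we get
\[
k_q^2=h_q^2(q_0,p)+O(q),\qquad k_p=h_p(q_0,p)+O(q).
\]
Since $\tau=0$ or $\eta'(q_0)=0$, formula \eqref{ffh} gives $\Sigma(q)=\FF+O(q)$ for almost all $q$.
\end{proof}

We will use two consequences.

\begin{proposition}\label{p:env}
Let $h$ be a solution.
\begin{itemize}
\item[(a)] If $\tau=0$ or $\eta$ attains its infimum, then $\FF\ge E(\check h)$, where $\check h(p)=\inf_qh(q,p)$.
\item[(b)] Let $\tau=0$ and $K(p)=\min_{a\le q\le b}h(q,p)$. If $K(p)<\min\{h(a,p),h(b,p)\}$ for all $p\in(0,1]$, then $\FF\ge E(K)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $k$ is bounded, Lipschitz and monotone in $q$, we have $\int_0^\infty\!\int_0^1k_q^2\,dp\,dq<\infty$. So there are $q_n\to\infty$ with $\Sigma(q_n)\le\FF$ and $\int_0^1k_q^2(q_n,p)\,dp\to0$. The profiles $k(q_n,\cdot)$ converge uniformly to $\check h$, and the claim follows from the lower semicontinuity of $E$.

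(b) We take $q_0=(a+b)/2$ and an increasing sequence $q_n\to(b-a)/2$ with $\Sigma(q_n)\le\FF$. For each $p>0$ the minimum $K(p)$ is attained inside $(a,b)$, so $k_q(q_n,p)=0$ for all large $n$. By dominated convergence $\int_0^1k_q^2(q_n,p)\,dp\to0$, and we conclude as before.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{l:mean} the set $\UU_r$ is not empty. So (i) follows from Lemmas \ref{l:min} and \ref{l:froude}.

To prove (ii), we replace $h$ by a limit of translates along a minimizing sequence for $\eta$. This does not change $r$, $\FF$ or $\inf\eta$, and the infimum is now attained. Since $\check h\le\langle h\rangle\in\UU_r$, Proposition \ref{p:env}(a) and Lemma \ref{l:min} give
\begin{equation}\label{chain}
\FF\ge E(\check h)\ge E(H_-)=\FF_-(r).
\end{equation}
If $\FF=\FF_-(r)$, then $\check h=H_-$ and so $\inf\eta=d_-(r)$.

For (iii) we need a form of the strong maximum principle.

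\begin{lemma}\label{l:hopf}
Let $\tau=0$ and let $h\not\equiv H_-$ be a solution with $w=h-H_-\ge0$. Then $w>0$ for $p>0$, and $w_p>0$ for $p=0$.
\end{lemma}

\begin{proof}
By \eqref{elliptic}, in each layer $w$ solves a linear homogeneous uniformly elliptic equation with bounded coefficients. As $w\ge0$, the strong maximum principle and the Hopf lemma apply at zeros of $w$ regardless of the sign of the zeroth order term. Thus $w$ vanishes in a whole layer if it vanishes at an interior point, or if $w=w_p=0$ at a boundary point of that layer.

Suppose that $w=0$ at a point of an interface. Then $h_q=0$ there, and by the continuity of $P$ in \eqref{height} the quantity $h_p^{-2}-(H_-)_p^{-2}$ has the same value on both sides. Its sign is opposite to that of $w_p$, while $w_p\le0$ on the lower side and $w_p\ge0$ on the upper side. Hence $w_p=0$ on both sides. Similarly, $w_p=0$ at any zero of $w$ on the surface, where $P=0$.

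Consequently, if the conclusion of the lemma fails, then $w$ vanishes in one layer, then in the adjacent ones, and finally everywhere.
\end{proof}

Let $\tau=0$. If $h$ tends to $H_-$ at infinity, then $\FF=\FF_-(r)$ by \eqref{ffh}. Conversely, assume that $\FF=\FF_-(r)$ and $h\not\equiv H_-$. For $\tau=0$ the inequalities \eqref{chain} apply to $h$ itself and to all limits of its translates. So each of these solutions has $H_-$ as its infimum over $q$. In particular, $h>H_-$ for $p>0$ by Lemma \ref{l:hopf}. By Lemma \ref{l:froude} we have $r>R_c$ and $H_-$ is supercritical. Then \eqref{Tlin} shows that
\begin{equation}\label{above}
H_-+\epsilon\varphi\in\UU_r\quad\text{for all small }\epsilon>0 .
\end{equation}

Suppose that $h(q,\cdot)$ does not tend to $H_-$, in $C^2$ on each $I_j$, as $q\to+\infty$. Then there are $a_n\to+\infty$ such that $h(\cdot+a_n,\cdot)$ converges to a solution $\tilde h\not\equiv H_-$. Applying Lemma \ref{l:hopf} to $\tilde h$, we find $\epsilon>0$ for which \eqref{above} holds and
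\begin{equation}\label{high}
h(a_n,\cdot)\ge H_-+2\epsilon\varphi\quad\text{for all large }n .
\end{equation}
On the other hand $\inf_q\tilde h(q,1)=d_-(r)$, so there are $c_n\to+\infty$ with $\eta(c_n)\to d_-(r)$. Any limit of $h(\cdot+c_n,\cdot)$ touches $H_-$ on the surface and therefore equals $H_-$, again by Lemma \ref{l:hopf}. Since $\varphi_p$ is bounded away from zero, this gives
\begin{equation}\label{low}
h(c_n,\cdot)\le H_-+\epsilon\varphi\quad\text{for all large }n .
\end{equation}

Choose two points $a<b$ satisfying \eqref{high} with a point satisfying \eqref{low} between them, and let $K$ be the minimum of $h$ over $[a,b]$. Then $K\le H_-+\epsilon\varphi$, so both Proposition \ref{p:env}(b) and Lemma \ref{l:min} apply. Moreover $K\ne H_-$, because $\eta>d_-(r)$ on $[a,b]$. We obtain
\[
\FF\ge E(K)>\FF_-(r),
\]
which is a contradiction. The same argument works as $q\to-\infty$, and the theorem is proved.

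\section{Proof of Theorem \ref{thm:upper}}

We start from a stream at which two subcritical streams merge. We will construct small waves near it whose Bernoulli constants lie on the side where these two streams have disappeared.

Let the lower and upper layers have densities $20$ and $2$, and let $\psi$ increase across them by $m_1=4$ and $m_2=1$. The normalization $\psi=1$ on the surface is restored by dividing $\psi$ by $5$ and $\rho$, $r$, $B$, $P$, $\FF$ by $25$. Let $b_1$ and $b_2$ be the constant values of $r+B$ in the two layers, so that $\psi$ is harmonic in each of them. A stream solution is determined by the thicknesses $d=(d_1,d_2)$ of the layers. They satisfy
\begin{equation}\label{two}
\frac8{d_1^2}+20d_1+2d_2=b_1,\qquad\frac1{2d_2^2}+2d_1+2d_2=b_2,
\end{equation}
which says that $d$ is a critical point of the flow force
\[
E(d;b)=\frac8{d_1}+\frac1{2d_2}+b_1d_1+b_2d_2-9d_1^2-(d_1+d_2)^2 .
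\]
For $b^0=(30,\tfrac92)$ one solution is $d^0=(1,1)$.

\begin{lemma}\label{l:top}
Every other positive solution $d$ of \eqref{two} with $b=b^0$ has $E(d;b^0)<E(d^0;b^0)$.
\end{lemma}

\begin{proof}
Put $e_i=d_i-1$ and $\alpha_i=(2d_i+1)/d_i^2$. Then \eqref{two} becomes
\[
e_2=-ae_1,\qquad e_1=-\big(\tfrac12+\tfrac14\alpha_2e_2\big)e_2,\qquad\text{where }a=2+4\alpha_1e_1 .
\]
For $d\ne d^0$ both $e_1$ and $e_2$ are nonzero. Eliminating $e_2$, we get $\tfrac a2-1=\tfrac14a^2\alpha_2e_1$, that is,
\begin{equation}\label{a2}
a^2=8\alpha_1/\alpha_2 .
\end{equation}
The gradient of $E$ vanishes at $d$ and $d^0$, so we may subtract $\tfrac12(\nabla E(d)+\nabla E(d^0))\cdot(d-d^0)$ from the difference of the two values. This removes the linear and quadratic terms of $E$ and leaves
\begin{equation}\label{cubic}
E(d;b^0)-E(d^0;b^0)=\frac{4e_1^3}{d_1^2}+\frac{e_2^3}{4d_2^2}.
\end{equation}
If $e_1>0$, then $a>2$ and $d_2<1<d_1$. By \eqref{a2} the right-hand side of \eqref{cubic} equals
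\[
\frac{e_1^3}{d_1^2}\Big(4-2a\,\frac{2d_1+1}{2d_2+1}\Big)<0 .
\]
If $e_1<0<e_2$, then $0<a<2$ and $\alpha_1>\alpha_2$, which contradicts \eqref{a2}. In the remaining case both $e_i$ are negative, and so is \eqref{cubic}.
\end{proof}

\begin{lemma}\label{l:wave}
For small $\epsilon>0$ there are Stokes waves that tend to the stream $d^0$ as $\epsilon\to0$ and have
\[
b=b(\epsilon)=b^0+\epsilon^2(\beta_1,\beta_2)+O(\epsilon^3),\qquad0<\beta_1<\beta_2 .
\]
\end{lemma}

\begin{proof}
We look for an interface $y=1+\zeta_1(\kappa x)$ and a surface $y=2+\zeta_2(\kappa x)$, where $\zeta_i\in C^{3,\gamma}$ are small, even, $2\pi$-periodic and of mean zero. Let $\psi_1$, $\psi_2$ be the periodic harmonic functions in the two layers with the values $0$, $4$, $5$ on the bottom, the interface and the surface. We obtain a solution if
\begin{alignat*}{2}
\tfrac12|\nabla\psi_1|^2-\tfrac12|\nabla\psi_2|^2+18y&=b_1-b_2&\quad&\text{on the interface},\\
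\tfrac12|\nabla\psi_2|^2+2y&=b_2&&\text{on the surface}.
\end{alignat*}
The mean values of these equations define $b$. Their mean-free parts form an equation $\mathcal G(\kappa,\zeta)=0$, where $\mathcal G$ is a smooth map into pairs of even mean-free $C^{2,\gamma}$ functions and $\mathcal G(\kappa,0)=0$.

For $z\in\R^2$ let $W$ be the continuous function on $[0,2]$ with $W''=\kappa^2W$ for $y\ne1$ and $W(0)=0$, $W(1)=z_1$, $W(2)=z_2$. The displacement $z\cos\kappa x$ changes $\psi_i$, to first order, by $-m_iW(y)\cos\kappa x$. Hence $\mathcal G_\zeta(\kappa,0)$ acts on the $n$-th harmonic as the matrix $-D(n\kappa)$, where
\[
D(\kappa)=\begin{pmatrix}17\kappa\coth\kappa-18&-\kappa/\sinh\kappa\\-\kappa/\sinh\kappa&\kappa\coth\kappa-2\end{pmatrix}.
\]
This operator is Fredholm of index zero, being a compact perturbation of the isomorphism with symbol $-n\kappa\operatorname{diag}(17,1)$. Furthermore,
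\[
z\cdot D(\kappa)z=\sum_{i=1}^2m_i^2\int_{i-1}^i(W'^2+\kappa^2W^2)\,dy-18z_1^2-2z_2^2 .
\]
Since $W$ minimizes these integrals for the given boundary values, $D'(\kappa)$ is positive definite for $\kappa>0$. The eigenvalues of $D(0)$ are $-2$ and $0$, and $D(\kappa)$ is positive definite for large $\kappa$. So the lowest eigenvalue vanishes at exactly one $\kappa_0>0$, and $D(n\kappa_0)$ is positive definite for $n\ge2$.

The matrix $D(\kappa_0)$ is nonnegative and singular, with negative off-diagonal entries. Therefore its diagonal entries are positive and its kernel is spanned by a vector $z$ with $z_1,z_2>0$. In particular $C_0:=\kappa_0\coth\kappa_0>2$, and the first row gives
\[
z_2=(17C_0-18)\frac{\sinh\kappa_0}{\kappa_0}\,z_1>16z_1 .
\]
As $z\cdot D'(\kappa_0)z>0$, the Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR} applies. It yields solutions with $\kappa=\kappa_0+O(\epsilon)$ and $\zeta=\epsilon z\cos(\cdot)+O(\epsilon^2)$ in $C^{3,\gamma}$. For small $\epsilon$ these are unidirectional Stokes waves.

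We compute $b$ from \eqref{mean}. Label the streamlines by their heights $t\in[0,2]$ in the stream $d^0$. Then $h_p=h_t/m_i$ and $h=t+\epsilon W(t)\cos\kappa q+O(\epsilon^2)$ in $C^1$ on each layer, where $W$ corresponds to $\kappa_0$ and $z$. The mean heights of the interface and the surface are exactly $1$ and $2$. So the right-hand side of \eqref{mean} equals $b_i-b_i^0+m_i^2/2$ in the $i$-th layer, and $h_t-1$ has zero average over that layer. Integrating \eqref{mean} over $t\in(i-1,i)$ and using
\[
\frac{1+h_q^2}{h_t^2}=1-2(h_t-1)+3(h_t-1)^2+h_q^2+O(\epsilon^3),
\]
we obtain the expansion of $b$ with
\[
\beta_i=\frac{m_i^2}4\int_{i-1}^i(3W'^2+\kappa_0^2W^2)\,dt>0 .
\]
Finally,
\begin{align*}
\beta_1&\le12\int_0^1(W'^2+\kappa_0^2W^2)\,dt=12C_0z_1^2,\\
\beta_2&\ge\frac14\Big(C_0(z_1^2+z_2^2)-\frac{2\kappa_0z_1z_2}{\sinh\kappa_0}\Big)\ge\frac{C_0}4(z_2-z_1)^2>56C_0z_1^2 .\qedhere
\end{align*}
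\end{proof}

We claim that for small $\epsilon>0$ the system \eqref{two} with $b=b(\epsilon)$ has no solutions in a fixed neighbourhood of $d^0$. Let $d=d^0+(e_1,e_2)$ be a solution with small $e_i$. The second equation gives $e_2=-2e_1+O(e_1^2+\epsilon^2)$. Subtracting twice the second equation from the first, we find
\[
24e_1^2-3e_2^2+O(|e_1|^3+|e_2|^3)=(\beta_1-2\beta_2)\epsilon^2+O(\epsilon^3).
\]
Together these relations imply
\[
12e_1^2+(2\beta_2-\beta_1)\epsilon^2=O(|e_1|^3+\epsilon^3),
\]
which is impossible for small $e_1$ and $\epsilon>0$. The claim follows.

For $b$ near $b^0$, all positive solutions of \eqref{two} lie in a fixed compact subset of $(0,\infty)^2$. As $\epsilon\to0$ they can accumulate only at solutions with $b=b^0$ that differ from $d^0$. By Lemma \ref{l:top} there is $\delta>0$ such that, for small $\epsilon$, all stream solutions with $b=b(\epsilon)$ have flow force at most $E(d^0;b^0)-\delta$. The flow force of the wave, on the other hand, tends to $E(d^0;b^0)$.

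It remains to check that subcritical streams exist. The first equation in \eqref{two} expresses $d_2$ as a function of $d_1$ that is positive on an interval containing $0.9$ and vanishes at its ends. The left-hand side of the second equation then tends to $+\infty$ at both ends. For $b$ near $b^0$ it is less than $4.4<b_2$ at $d_1=0.9$. Thus there are at least two stream solutions, and one of them is subcritical by Lemma \ref{l:froude}. This completes the proof.

\section{Proof of Theorem \ref{thm:large}}

By the assumption and the compactness of $[0,1]$, there are $y_0,c_0>0$ such that $B'(p)-\rho'(p)y\ge c_0$ for all $p$ and all $y\ge y_0$. Consider any solution and put $d=\inf\eta$. If $d>y_0$, we average \eqref{stream:main} over $|x|<n$. The average $\Psi(y)$ of $\psi$ satisfies $0\le\Psi\le1$, $\Psi'\ge0$ and $\Psi''\ge c_0-O(1/n)$ on $[y_0,d]$. Hence $c_0(d-y_0)^2\le2$. In all cases
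\[
\inf\eta\le Y-2,\qquad\text{where }Y=y_0+\sqrt{2/c_0}+2 .
\]

Suppose that $\sup\eta>Y$. Then the surface contains a point $(x_0,Y)$. Let $\chi\ge0$ be a translate of a fixed smooth cut-off function, equal to $1$ in the unit disc around this point and supported in the concentric disc of radius $2$. On the surface the outer normal derivative of $\psi$ is $|\nabla\psi|=\sqrt{2(r-\rho(1)y)}$. Green's formula gives
\[
\int_{y=\eta}\chi\sqrt{2(r-\rho(1)y)}\,ds=\iint_{0<y<\eta}\big(\chi\Delta\psi+(1-\psi)\Delta\chi\big)\,dx\,dy .
\]
By \eqref{stream:main}, the right-hand side is bounded by a constant depending only on $\rho$ and $B$. The part of the surface inside the unit disc has length at least $2$, so $r$ is bounded by such a constant as well. Consequently $h\le Y$ for every solution with sufficiently large $r$.

Now let $r$ also be so large that $A[G]\ge r/2$ whenever $0\le G\le Y$, and that $\lambda:=\rho(0)r^{-3/2}<1$. On such functions $T$ is Lipschitz in the uniform norm with constant $\lambda$. By Lemma \ref{l:env}, $\check h=\inf_qh$ is a supersolution and $\hat h=\sup_qh$ is a subsolution. Using \eqref{weak1d} with arbitrary $\varphi_p\ge0$, we get $\check h\ge T\check h$ and $\hat h\le T\hat h$. The first inequality means that $\check h\in\UU_r$, so $\check h\ge H_-$. The second one gives
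\[
0\le\hat h-H_-\le T\hat h-TH_-\le\lambda\max(\hat h-H_-).
\]
Hence $\hat h=H_-$, and so $h=H_-$. The theorem is proved.

\end{document}
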